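\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\IP}{\mathbb P}
\newcommand{\IE}{\mathbb E}
\newcommand{\IR}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\DeclareMathOperator*{\esssup}{ess\,sup}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{A short proof of pathwise uniqueness for stochastic heat
equations with non-Lipschitz coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of the pathwise uniqueness theorem of Mytnik,
Perkins and Sturm for the stochastic heat equation on $\IR^d$ with a H\"older
continuous coefficient and a noise whose spatial correlation is bounded by a
Riesz kernel. The proof rests on a conditional moment bound over a short time
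step and an inequality between real numbers. It needs no It\^o formula,
modulus of continuity, auxiliary equation or comparison theorem, and it covers
the larger range of exponents found by Rippl and Sturm.
\end{abstract}

\section{Introduction}

How much is needed to prove pathwise uniqueness for the stochastic heat
equation
\begin{equation}\label{spde}
\frac{\partial}{\partial t}u(t,x)=\frac12\Delta u(t,x)+\sigma(u(t,x))\dot W(x,t),
\qquad t\ge0,\ x\in\IR^d,
\end{equation}
when $\sigma$ is only H\"older continuous and the noise has a singular spatial
correlation? For a one-dimensional sde, Yamada and Watanabe \cite{YW} apply
It\^o's formula to smooth approximations of the absolute value, and find that
the expected distance between two solutions cannot grow. Solutions of
\eqref{spde} are in general not semimartingales in $t$, so this argument is
not directly available. Mytnik, Perkins and Sturm \cite{MPS} carried it over by
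mollifying in space and showing, through a delicate bootstrap, that the
difference of two solutions has extra regularity where it is small. We will
show that the expected distance can instead be estimated straight from the
variation of constants formula.

We work in the setting of \cite{MPS}. The coefficient $\sigma:\IR\to\IR$ is
continuous and satisfies
\begin{equation}\label{growth}
|\sigma(u)|\le c_\sigma(1+|u|),\qquad u\in\IR.
\end{equation}
The noise $W$ is a Gaussian martingale measure (see Walsh \cite{W}) on a
filtered space $(\Omega,\cF,\cF_t,\IP)$, augmented in the usual way. It is
white in time and has spatial correlation kernel $k$, so that
$\langle W(\phi)\rangle_t=t\iint\phi(y)\phi(z)k(y,z)\,dy\,dz$ for
$\phi\in C_c^\infty(\IR^d)$. We assume that for some $\alpha\in(0,2\wedge d)$,
\begin{equation}\label{kernel}
|k(y,z)|\le c_k\,\kappa(y-z),\qquad\text{where }\kappa(y)=|y|^{-\alpha}+1.
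\end{equation}
The kernel $k$ may change sign and need not be translation invariant.

Let $p_t(x)=(2\pi t)^{-d/2}e^{-|x|^2/2t}$ and $S_tf=p_t*f$, with $S_0f=f$.
Let $C_{tem}$ be the space of continuous functions on $\IR^d$ for which all
the norms $\sup_x|f(x)|e^{-\lambda|x|}$, $\lambda>0$, are finite, with the
topology these norms generate. A \emph{solution} with initial condition
$u_0\in C_{tem}$ is a jointly measurable adapted process $u$ with
$u(0,\cdot)=u_0$ such that for each $t>0$, a.s.\ for a.e.\ $x$,
\begin{equation}\label{mild}
u(t,x)=S_tu_0(x)+\int_0^t\!\!\int p_{t-s}(x-y)\sigma(u(s,y))\,W(dy\,ds).
\end{equation}
\emph{Pathwise uniqueness} holds in $C(\IR_+,C_{tem})$ if two solutions with
paths a.s.\ in this space, the same noise and the same initial condition are
a.s.\ equal.

\begin{thm}\label{thm:main}
Assume \eqref{kernel} for some $\alpha\in(0,2\wedge d)$. Suppose that for some
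$\gamma\in(\frac12+\frac\alpha4,1]$ and $L<\infty$,
\begin{equation}\label{holder}
|\sigma(u)-\sigma(v)|\le L|u-v|^\gamma,\qquad u,v\in\IR.
\end{equation}
Then pathwise uniqueness holds for \eqref{mild} in $C(\IR_+,C_{tem})$.
\end{thm}

The main theorem of \cite{MPS}, Theorem 1.4 there, is the special case
$\alpha\in(0,1)$, $\gamma\in(\frac12+\frac\alpha2,1]$. Remark 1.5 of that paper
states that a local H\"older condition is enough. We obtain this as well, with
one further paragraph of proof.

\begin{thm}\label{thm:local}
Theorem~\ref{thm:main} remains true if \eqref{holder} is replaced by the
assumption that $\sigma$ satisfies \eqref{growth} and is H\"older continuous
of index $\gamma$ on every bounded interval.
\end{thm}

The range of exponents in these results is not new. Mytnik and Perkins
\cite{MP} conjectured it after proving pathwise uniqueness for white noise in
$d=1$ with $\gamma>3/4$. Rippl and Sturm \cite{RS} proved the conjecture, also
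allowing a drift and coefficients depending on $(t,x)$. Both papers push the
bootstrap of \cite{MPS} considerably further. For white noise and
$\gamma<3/4$ uniqueness can fail, by Mueller, Mytnik and Perkins \cite{MMP}.

The work closest to ours, and the simplest earlier approach we know, is the
recent paper of Li, Xiong and Yang \cite{LXY}. It treats white noise with
$\gamma\ge3/4$. There time is cut into short steps, and on each step the
difference of two solutions is approximated by the solution of a linear
stochastic heat equation with a large bounded random coefficient. The first
absolute moment of that solution is controlled through a positivity theorem.
Positivity in turn is proved by smoothing the noise, mollifying the solution,
applying It\^o's formula and removing both regularizations. We take from
\cite{LXY} the idea of following the first absolute moment over short steps,
with the H\"older bound traded for a linear bound whose constant depends on
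the step. (A similar trade occurs in Han's work \cite{H} on uniqueness in
law.) Our contribution is to dispense with the linear equation, its positivity
and the approximation argument. Their place is taken by the numerical
inequality of Lemma~\ref{lem:abs}, applied to the difference itself.

Our other ingredient is a bound on moments by a multiple of the heat flow of
the initial condition. For Lipschitz $\sigma$, such bounds are due to Chen and
Dalang \cite{CD} for white noise, and to Chen and Kim \cite{CK} and Chen and
Huang \cite{CH} for colored noise. Lemma~\ref{lem:kernel} and
Proposition~\ref{prop:key} are a conditional, short-time form of their
estimate, and are proved here in full. The use of short steps on which the
heat flow dominates the noise goes back to Mueller's proof of strict
positivity \cite{M}.

\begin{remark}
(a) Our proof also applies to white noise in $d=1$. It then gives the theorem
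of \cite{MP} for equation \eqref{spde}; see Remark~\ref{rem:white}.

\noindent(b) Unlike \cite{LXY}, we use the strict inequality on $\gamma$, and
we make no claim at the endpoint $\gamma=\frac12+\frac\alpha4$.
\end{remark}

Here is the argument in outline, ignoring growth at infinity. Let $\tilde u$ be
the difference of two solutions. Over a step of length $h$,
\[
\tilde u(r+h,x)=S_h\tilde u_r(x)+Z,
\]
where $Z$ is a stochastic integral. The first term is bounded in absolute value
by $N=S_h(|\tilde u_r|+\epsilon)(x)$. If $\epsilon=h^\theta$ with $\theta$
slightly larger than $1$, then $Z$ is of order $h^\eta N$ in every conditional
$L^q$ norm, for some small $\eta>0$. The triangle inequality would lose a
factor $1+Ch^\eta$ at each step, which is too much. But $Z$ is centered, so it
can raise the conditional mean of $|\tilde u(r+h,x)|$ above $N$ only through
the event $\{|Z|>N\}$. For large $q$ this event contributes at most $hN$. Each
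step therefore costs a factor $1+h$ and an additive error $\epsilon=o(h)$, and
letting $h\to0$ gives $\tilde u=0$.

Section~\ref{sec:aux} contains two elementary inequalities and the
localization. Section~\ref{sec:main} derives Theorem~\ref{thm:main} from the
moment bound on $Z$, which is proved in Section~\ref{sec:key}.
Theorem~\ref{thm:local} is proved in Section~\ref{sec:local}.

\section{Some auxiliary results}\label{sec:aux}

We use only the following standard facts of stochastic integration. For a
predictable field $g$ put
$Q_t(g)=\int_0^t\iint|g(s,y)g(s,z)|\kappa(y-z)\,dy\,dz\,ds$.
\begin{itemize}
\item[(i)] If $\IE Q_t(g)<\infty$, then $\int_0^\cdot\int g\,dW$ is a continuous
$L^2$ martingale on $[0,t]$, with square function at most $c_kQ_t(g)$
\cite[Chapter 2]{W}.
\item[(ii)] If $g_a(s,y)$ is jointly measurable in a parameter $a$, $\nu$ is a
finite measure and $\int\IE Q_t(g_a)\,\nu(da)<\infty$, then the integrals
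with respect to $\nu$ and $W$ may be interchanged \cite[Theorem 2.6]{W}.
\item[(iii)] If $Y$ is a continuous martingale starting from $0$ and $q\ge2$,
then $\IE|Y_t|^q\le C(q)\IE\langle Y\rangle_t^{q/2}$ (Burkholder's inequality,
\cite[Theorem IV.4.1]{RY}).
\end{itemize}
The letter $C$ denotes constants depending at most on $\alpha$, $d$, $c_k$ and
$q$. We set
\[
\beta=\frac12-\frac\alpha4\in\Bigl(0,\frac12\Bigr),
\]
so that the hypothesis $\gamma>\frac12+\frac\alpha4$ reads $1-\gamma<\beta$.

\begin{lemma}\label{lem:kernel}
Let $f\ge0$ be a Borel function and let $t>0$, $x\in\IR^d$ satisfy
$0<S_tf(x)<\infty$. For $0<s<t$ put
$\mu_s(y)=p_{t-s}(x-y)S_sf(y)/S_tf(x)$. Then
\[
\int_0^t\!\!\iint\mu_s(y)\mu_s(z)\kappa(y-z)\,dy\,dz\,ds\le C(t^{2\beta}+t).
\]
\end{lemma}

\begin{proof}
By the semigroup property, $\mu_s$ is a probability density. Put $v=s(t-s)/t$.
The Cauchy--Schwarz inequality gives
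$\frac{|x-a|^2}{t}\le\frac{|x-y|^2}{t-s}+\frac{|y-a|^2}{s}$, and so
\[
p_{t-s}(x-y)\,p_s(y-a)\le v^{-d/2}p_t(x-a).
\]
Integrating against $f(a)\,da$ shows that $\mu_s\le v^{-d/2}$. Splitting at
$|y-z|=\sqrt v$ and using $\alpha<d$, we get for every $z$
\[
\int\mu_s(y)|y-z|^{-\alpha}\,dy
\le v^{-d/2}\int_{|y|\le\sqrt v}|y|^{-\alpha}\,dy+v^{-\alpha/2}
\le Cv^{-\alpha/2}.
\]
Now integrate against $\mu_s(z)\,dz\,ds$, noting that
$\int_0^tv^{-\alpha/2}\,ds=Ct^{2\beta}$ because $\alpha<2$.
\end{proof}

\begin{lemma}\label{lem:abs}
If $N>0$, $|a|\le N$, $z\in\IR$ and $q\ge1$, then
\[
|a+z|\le N+\frac aN\,z+2N\Bigl|\frac zN\Bigr|^q.
\]
\end{lemma}

\begin{proof}
By scaling we may take $N=1$. For either choice of sign,
\[
1+az\pm(a+z)=(1\pm a)(1\pm z)\ge-2(|z|-1)^+\ge-2|z|^q,
\]
since $0\le1\pm a\le2$.
\end{proof}

We next localize, assuming only \eqref{growth} and \eqref{kernel}. The weight
$w(x)=\prod_{i=1}^d\cosh x_i$ satisfies
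\begin{equation}\label{weight}
w(x)\ge1\vee2^{-d}e^{|x|},\qquad S_tw=e^{dt/2}w\ge w.
\end{equation}
Let $u^1,u^2$ be solutions with paths in $C(\IR_+,C_{tem})$, the same noise and
the same initial condition $u_0$. For $K>2\sup_x|u_0(x)|/w(x)$ define
\[
T_K=\inf\Bigl\{t\ge0:\ \sup_x\frac{|u^1(t,x)|+|u^2(t,x)|}{w(x)}\ge K\Bigr\}.
\]
The supremum is a finite, continuous, adapted process. Hence $T_K$ is a
stopping time and $T_K\uparrow\infty$ a.s.\ as $K\to\infty$. Fix $K$, and
consider the predictable fields
\[
U(t,x)=1_{\{t\le T_K\}}\bigl(u^1(t,x)-u^2(t,x)\bigr),\qquad
H(t,x)=1_{\{t\le T_K\}}\bigl(\sigma(u^1(t,x))-\sigma(u^2(t,x))\bigr).
\]
We write $U_t=U(t,\cdot)$. By path continuity, both theorems will follow once
we show that for every such $K$ and every $t>0$,
\begin{equation}\label{goal}
\IE|U(t,x)|=0\quad\text{for a.e.\ }x.
\end{equation}

By \eqref{growth} there is a constant $B$, depending on $K$, such that
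\begin{equation}\label{apriori}
|U(t,x)|\vee|H(t,x)|\le Bw(x).
\end{equation}
For $0\le r\le t$ define
\[
Z_r(t,x)=\int_r^t\!\!\int p_{t-s}(x-y)H(s,y)\,W(dy\,ds).
\]
By \eqref{weight}, \eqref{apriori} and Lemma~\ref{lem:kernel} with $f=w$,
\begin{equation}\label{Qbound}
Q_t\bigl(p_{t-\cdot}(x-\cdot)H\bigr)\le CB^2(t^{2\beta}+t)e^{dt}w(x)^2.
\end{equation}
So $Z_r(t,x)$ is well defined and square integrable, and
$\IE(Z_r(t,x)\mid\cF_r)=0$.

\begin{lemma}\label{lem:restart}
Let $0\le r<t$. For a.e.\ $x$,
\[
|U(t,x)|\le|S_{t-r}U_r(x)+Z_r(t,x)|\quad\text{a.s.}
\]
\end{lemma}

\begin{proof}
The left side vanishes on $\{t>T_K\}$. On $\{t\le T_K\}$, stopping at $T_K$
does not affect stochastic integrals up to time $t$. Subtracting the two copies
of \eqref{mild} therefore gives $U_t=Z_0(t,\cdot)$ and $U_r=Z_0(r,\cdot)$ a.e.,
a.s.\ on this event. It remains to note that
\[
Z_0(t,x)=\int p_{t-r}(x-a)Z_0(r,a)\,da+Z_r(t,x)\quad\text{a.s.}
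\]
This follows from the semigroup property and (ii) with
$\nu(da)=p_{t-r}(x-a)\,da$. The integrability condition in (ii) holds by
\eqref{Qbound}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

The following estimate, proved in Section~\ref{sec:key}, compares the noise
accumulated during one step with the heat flow. Neither it nor its corollary
uses the H\"older continuity of $\sigma$.

\begin{propn}\label{prop:key}
For each $q\ge2$ there is a constant $c_q=c_q(\alpha,d,c_k)$ with the following
property. Let $r\ge0$, $h\in(0,1]$ and $A>0$ be given, with
\[
\delta:=c_qAh^\beta\le1.
\]
Let $f$ be an $\cF_r\otimes\mathcal B(\IR^d)$-measurable field such that $f/w$
lies between two positive constants, and put $N(t,x)=S_{t-r}f(x)$. Suppose
that for every $t\in(r,r+h]$ and a.e.\ $x$,
\begin{equation}\label{hyp}
|H(t,x)|\le A\bigl(N(t,x)+|Z_r(t,x)|\bigr)\quad\text{a.s.}
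\end{equation}
Then for all $t\in(r,r+h]$ and all $x$,
\[
\IE\bigl(|Z_r(t,x)|^q\mid\cF_r\bigr)\le\delta^qN(t,x)^q\quad\text{a.s.}
\]
\end{propn}

\begin{cor}\label{cor:step}
If in addition $f\ge|U_r|$, then for a.e.\ $x$,
\[
\IE|U(r+h,x)|\le(1+2\delta^q)\,S_h(\IE f)(x).
\]
\end{cor}

\begin{proof}
Write $a=S_hU_r(x)$, $N=S_hf(x)$ and $Z=Z_r(r+h,x)$. Then $a$ and $N$ are
$\cF_r$-measurable, $|a|\le N$, and $\IE(Z\mid\cF_r)=0$. By
Lemmas~\ref{lem:restart} and \ref{lem:abs} and Proposition~\ref{prop:key},
\[
\IE\bigl(|U(r+h,x)|\mid\cF_r\bigr)
\le\IE\Bigl(N+\frac aNZ+2N\Bigl|\frac ZN\Bigr|^q\Bigm|\cF_r\Bigr)
\le(1+2\delta^q)N.
\]
Now take expectations.
\end{proof}

We turn to the theorem. Since $1-\gamma<\beta$, we may fix $\theta>1$ such that
\[
\eta:=\beta-\theta(1-\gamma)>0.
\]
Let $q=2/\eta$, which exceeds $2$. For $h\in(0,1]$ put
\begin{equation}\label{param}
\epsilon=h^\theta,\qquad A=L\epsilon^{\gamma-1}.
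\end{equation}
Then $\delta=c_qLh^\eta$ and $2\delta^q=2(c_qL)^qh^2$. From now on we take $h$
so small that $2\delta^q\le h$. In particular $\delta\le1$.

Given $r\ge0$, let
\[
f=|U_r|+\epsilon w.
\]
Then $\epsilon\le f/w\le B+1$ and $N(t,x)\ge|S_{t-r}U_r(x)|+\epsilon$. By
\eqref{holder} and Lemma~\ref{lem:restart}, for each $t>r$ and a.e.\ $x$ we
have a.s.
\begin{equation}\label{linear}
|H(t,x)|\le L|U(t,x)|^\gamma\le L\epsilon^{\gamma-1}\bigl(|U(t,x)|+\epsilon\bigr)
\le A\bigl(N(t,x)+|Z_r(t,x)|\bigr).
\end{equation}
Thus \eqref{hyp} holds and Corollary~\ref{cor:step} applies. Set
\[
m(t)=\esssup_x\frac{\IE|U(t,x)|}{w(x)}.
\]
As $\IE f\le(m(r)+\epsilon)w$ a.e., the corollary and \eqref{weight} give
\[
m(r+h)\le(1+h)e^{dh/2}\bigl(m(r)+\epsilon\bigr).
\]
Fix $t>0$, take $h=t/n$ with $n$ large, and iterate this inequality $n$ times
starting from $m(0)=0$. We obtain
\[
m(t)\le e^{(1+d/2)t}\,n\epsilon=e^{(1+d/2)t}\,t\,h^{\theta-1}.
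\]
The right side tends to $0$ as $n\to\infty$. This proves \eqref{goal}, and with
it Theorem~\ref{thm:main}.\qed

\section{Proof of Proposition \ref{prop:key}}\label{sec:key}

For a random variable $Y$ let
\[
\|Y\|_*=\bigl\|\IE(|Y|^q\mid\cF_r)\bigr\|_{L^\infty(\IP)}^{1/q}.
\]
The conditional Minkowski inequality shows that $\|\cdot\|_*$ satisfies the
triangle inequality. Put $X=H/N$, and let $M$ be the least constant such that,
for every $s\in(r,r+h]$, we have $\|X(s,y)\|_*\le M$ for a.e.\ $y$. By
\eqref{weight}, \eqref{apriori} and the lower bound on $f/w$, the field $X$ is
bounded by a constant. Hence $M<\infty$.

Fix $t\in(r,r+h]$ and $x\in\IR^d$. For $r<s<t$ define
\[
\rho(s,y,z)=\frac{p_{t-s}(x-y)N(s,y)\;p_{t-s}(x-z)N(s,z)}{N(t,x)^2}\,\kappa(y-z).
\]
This field is $\cF_r$-measurable. Below, unmarked integrals are with respect to
$dy\,dz\,ds$ over $\IR^{2d}\times(r,t)$. Since $t-r\le h\le1$,
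Lemma~\ref{lem:kernel} gives
\begin{equation}\label{mass}
\int\rho\le Ch^{2\beta}.
\end{equation}
Let $F\in\cF_r$. By (i), $1_FZ_r(t,x)/N(t,x)$ is the terminal value of a
continuous martingale on $[r,t]$ which starts from $0$ and has square function
at most $c_k1_F\int\rho\,|X(s,y)X(s,z)|$. Therefore
\begin{align*}
\IE\Bigl(1_F\Bigl|\frac{Z_r(t,x)}{N(t,x)}\Bigr|^q\Bigr)
&\le C\,\IE\Bigl(1_F\Bigl(\int\rho\,|X(s,y)X(s,z)|\Bigr)^{q/2}\Bigr)\\
&\le Ch^{\beta(q-2)}\int\IE\bigl(1_F\,\rho\,|X(s,y)X(s,z)|^{q/2}\bigr)\\
&\le Ch^{\beta(q-2)}M^q\,\IE\Bigl(1_F\int\rho\Bigr)
\;\le\;Ch^{\beta q}M^q\,\IP(F).
\end{align*}
The first inequality is (iii). The second is H\"older's inequality together
with \eqref{mass}. For the third we condition on $\cF_r$ and use the
conditional Cauchy--Schwarz inequality. The last is \eqref{mass} again. As $F$
was arbitrary, there is a constant $c_q=c_q(\alpha,d,c_k)$ such that
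\begin{equation}\label{ZM}
\bigl\|Z_r(t,x)/N(t,x)\bigr\|_*\le\tfrac12c_qh^\beta M
\qquad\text{for all }t\in(r,r+h],\ x\in\IR^d.
\end{equation}

Now divide \eqref{hyp} by $N(t,x)$, take $\|\cdot\|_*$ and use \eqref{ZM}. The
definition of $M$ yields
\[
M\le A+\tfrac12\delta M\le A+\tfrac12M.
\]
Since $M$ is finite, $M\le2A$. The right side of \eqref{ZM} is then at most
$\delta$, as required.\qed

\begin{remark}\label{rem:white}
For white noise in $d=1$, replace $\kappa(y-z)\,dy\,dz$ throughout by Lebesgue
measure on the diagonal. In the proof of Lemma~\ref{lem:kernel} we then have
$\int\mu_s(y)^2\,dy\le v^{-1/2}$, so the lemma holds with $\beta=1/4$. Nothing
else changes, and the condition $1-\gamma<\beta$ becomes $\gamma>3/4$.
\end{remark}

\section{Proof of Theorem \ref{thm:local}}\label{sec:local}

We repeat the argument of Section~\ref{sec:main} with a larger $f$. Fix $R>1$,
and let $L\ge1$ be a H\"older constant for $\sigma$ on $[-KR,KR]$. Choose
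$\theta,q,h,\epsilon$ and $A$ as before, noting that $A\ge1$ by \eqref{param}.
Set
\[
f=\max\{|U_r|,\,B(2w-R)\}+\epsilon w,
\]
so that $f\ge|U_r|+\epsilon w$ and $f/w\le2B+1$. Where $w(x)\le R$ we have
$|H|\le L|U|^\gamma$, and \eqref{linear} gives \eqref{hyp}. Where $w(x)>R$,
\eqref{hyp} holds because, by \eqref{weight} and \eqref{apriori},
\[
N(t,x)\ge B(2w(x)-R)\ge Bw(x)\ge|H(t,x)|.
\]
So Corollary~\ref{cor:step} applies. This time let
\[
m(t)=\frac{4B}R\vee\esssup_x\frac{\IE|U(t,x)|}{w(x)^2}.
\]
The maximum in the definition of $f$ equals $|U_r|$ where $2w\le R$, and is at
most $2Bw\le4Bw^2/R$ elsewhere. Hence $\IE f\le(m(r)+\epsilon)w^2$ a.e. The
identity $2\cosh^2y=1+\cosh2y$ gives $S_h(w^2)\le e^{2dh}w^2$, and so
\[
m(r+h)\le(1+h)e^{2dh}\bigl(m(r)+\epsilon\bigr).
\]
Iterating with $h=t/n$ from $m(0)=4B/R$, we find that for a.e.\ $x$,
\[
\IE|U(t,x)|\le e^{(1+2d)t}\Bigl(\frac{4B}R+t\,h^{\theta-1}\Bigr)w(x)^2.
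\]
Since $B$ does not depend on $R$, letting $n\to\infty$ and then $R\to\infty$
proves \eqref{goal}.\qed

\end{document}
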